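# Continuous Bose-Einstein condensation in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**A continuous-wave (CW) Bose-Einstein condensate (BEC) replaces its atoms as fast as it loses them. The one realized by Chen et al. [1] holds 7400 atoms, about half a percent of the trapped gas. Enlarging it raises a problem of principle: every gain and loss event disturbs the phase, and a local pump cannot single out a macroscopic mode. Here we prove that continuous condensation can be sustained at any size. We give a nearest-neighbour master equation in three dimensions, with no external phase reference, whose steady state has a condensate fraction arbitrarily close to one, uniformly in the volume. Its linewidth falls as the inverse volume and is at most 2.5 times the standard quantum limit (SQL). With a modified local pump, the condensate survives ordinary one-, two- and three-body loss. The basic model can also seed an interacting gas with an output coupler, giving an extended atom laser whose linewidth lies below the SQL. These results are theoretical and require engineered gain. They use no mean-field or semiclassical approximation.**

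Matter-wave sensors benefit from sources that are bright, coherent and uninterrupted. Chen et al. [1] removed the interruption by feeding a strontium BEC from a continuously refilled thermal cloud. Their condensate contains 7400 of the $1.4\times10^6$ trapped atoms, and three-body recombination consumes most of its gain. They name higher purity, output coupling and coherence at the SQL as further goals. Since recombination limits the useful density, it is natural to seek more flux from a larger volume.

A scalable source needs gain with two properties. It should be *local*, acting over a distance that does not grow with the sample. It should also be *phase-insensitive*, because no external matter wave is available to lock to. For a master equation, this means that the Hamiltonian conserves atom number and that each jump changes it by a definite amount.

Existing theory covers parts of this problem. Local dissipation can prepare an exact BEC when no atoms are lost [2], but the related hard-core scheme on a square lattice loses its condensate under any dephasing [3]. Driven ideal gases have been treated with rate equations between extended eigenmodes [4, 5]. Exact many-mode limit cycles are known for a global interaction and coherent driving [6]. Closest to our work are the renormalization-group theory of driven condensates [7], the semiclassical reduction of a laser array to the XY model [8], and rotor master equations that lead to classical phase dynamics [9]. We know of no proof of condensation in the thermodynamic limit for bosons with finite-range, phase-insensitive gain and loss on every site.

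Here we give such a proof. We choose gain and loss so that the phases of the quantum gas obey a classical XY diffusion exactly, at every occupation down to the vacuum. The infrared bound of Fröhlich, Simon and Spencer [10] then orders the phases. Two exact identities for the atom number convert this phase order into a condensate fraction.

## Model

Consider bosonic modes $a_x$, with $n_x=a_x^\dagger a_x$, on a periodic cubic lattice with even side length and $V$ sites. We use the Susskind-Glogower [11] and Buck-Sukumar [12] lowering operators

$$E=\sum_{n\ge0}|n\rangle\langle n+1|,\qquad K=En=a\sqrt n .$$

Gain through $E^\dagger$ was proposed for single-mode lasers by Wiseman [13]. Write $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Two gain processes $S$ and $B$ that share a one-way reservoir are described by the cascade of Gardiner and Carmichael [14],

$$\mathcal C[S,B]\rho=\mathcal D[S+B]\rho+\tfrac12[S^\dagger B-B^\dagger S,\rho].$$

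Our master equation is $\dot\rho=\mathcal L\rho$, with

$$\mathcal L=\kappa\sum_x\mathcal D[K_x]+\frac{\kappa}{24}\sum_x\sum_{y\sim x}\mathcal C[ME_y^\dagger,K_x^\dagger]. \tag{1}$$

Here $y\sim x$ runs over the six neighbours, and $M>0$ sets the pump strength. Each site loses atoms at the rate $\kappa n_x^2$. Each gain event adds one atom shared between two neighbours. The gain is stimulated by the atoms already present and is largest when the two sites are in phase.

## Analysis of the extended CW BEC

All models in this paper have a unique steady state among states without coherence between different total atom numbers. It attracts every such state, including the empty lattice. Brackets denote expectations in this state, and an overline denotes an average over sites. The density, condensate fraction and coherence function are

$$n_a=\langle n_x\rangle,\qquad f_a=\frac{\langle\overline a^{\,\dagger}\overline a\rangle}{n_a},\qquad g_a^{(1)}(t)=\frac{\langle\overline a^{\,\dagger}(t)\,\overline a(0)\rangle}{n_a}.$$

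The proofs of the following results are in Materials and methods.

**Result 1 (condensation and coherence).** *There is an absolute constant $V_0$ such that, for all $V\ge V_0$, $\kappa>0$ and $M\ge15$, the steady state of Eq. (1) satisfies*

$$M-\tfrac54\le n_a\le M+1,\qquad f_a\ge1-\frac{15}{M}. \tag{2}$$

*For all $t\ge0$,*

$$\big|g_a^{(1)}(t)-e^{-\ell t/2}\big|\le\frac5{\sqrt M}+\frac1{\sqrt V},\qquad \ell=\frac{5\kappa}{4V}. \tag{3}$$

For example, $M=1500$ gives a condensate fraction of at least 99% however large the lattice is. The coherence time grows in proportion to $V$, while the residence time of an atom stays bounded.

The SQL linewidth of a source that stores $N$ atoms and emits a flux $\Phi$ is $\ell_{\rm SQL}=\Phi/2N^2$ [13]. Here $\Phi=\kappa V\langle n_x^2\rangle\ge\kappa N^2/V$, so $\ell\le\frac52\ell_{\rm SQL}$.

The loss in Eq. (1) has a special form, so we next add ordinary losses. Let every site also undergo the jump

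$$\sqrt\gamma\,E^kg(n),\qquad g(n)=n^p\ \ (n\ge k),\qquad g(n)=0\ \ (n<k), \tag{4}$$

with an integer $k\ge0$ and $0<p\le1$. The case $(k,p)=(1,\frac12)$ is linear loss, and $(0,1)$ is dephasing. The cases $(2,\frac7{10})$ and $(3,\frac9{10})$ give the two- and three-body loss rates of a Thomas-Fermi cloud on each site.

**Result 2 (ordinary losses).** *Fix $M\ge15$ and finitely many channels of the form (4). There is a threshold $r_*>0$, independent of $V$, with the following property. If $\gamma\le r_*\kappa$ for each channel, one can add phase-insensitive pump terms, each acting on one site and its six neighbours, such that $f_a\ge1-15/M$ for all $V\ge V_0$. The added terms do not depend on $V$.*

Finally we use the lattice (1) to seed a second species $b_x$, which has hopping $J\ge0$, repulsion $U\ge0$, three-body recombination $\gamma_3\ge0$ and a linear output coupler of rate $\Gamma$. We give it ordinary Bose-stimulated gain at a rate $0<G<\Gamma$. For a target density $\nu$, set

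$$\Lambda=\Gamma-G,\quad T=\gamma_3\nu^2,\quad\Delta=\Lambda+J+2U\nu+T,\quad F=\tfrac12(\Lambda+T)+i\Delta .$$

The combined master equation has the generator

$$\mathcal L'=\mathcal L-i[H,\cdot\,]+\sum_x\Big(\Gamma\mathcal D[b_x]+\frac{\gamma_3}3\mathcal D[b_x^3]+\mathcal C[\sigma E_x^\dagger,\sqrt G\,b_x^\dagger]\Big), \tag{5}$$

$$H=J\sum_{\langle xy\rangle}(b_x-b_y)^\dagger(b_x-b_y)+\sum_x\Big(\frac U2b_x^{\dagger2}b_x^2+(\Delta-U\nu)b_x^\dagger b_x\Big).$$

The last term of $H$ is a detuning between the species. We choose $\sigma=\sqrt{\nu/G}\,F^*$ and $\kappa=|\sigma|^2/M^2$. Equation (5) is again local and phase-insensitive.

**Result 3 (an interacting atom laser).** *Let*

$$\epsilon^2=\frac{\Gamma+T}{\Lambda\nu}+\frac{(\Delta/\Lambda)^4}{M}.$$

*There is an absolute constant $C$ such that, if $\epsilon\le1/C$, then for all sufficiently large $V$ and all $t\ge0$,*

$$\Big|\frac{n_b}\nu-1\Big|\le C\epsilon,\qquad f_b\ge1-C\epsilon^2,\qquad\big|g_b^{(1)}(t)-e^{-\ell t/2}\big|\le C\epsilon, \tag{6}$$

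*with $\ell=5\kappa/4V$. The seed density obeys $n_a\le3M+1$.*

A useful operating point is strong output coupling. Take $\Lambda\ge J+2U\nu+T$, $\Gamma=\alpha\Lambda$ and $M=\nu$, with $2\le\alpha\ll\nu$. Then

$$1-f_b=O(\alpha/\nu),\qquad\frac{\text{all other loss}}{\text{output flux}}=O(1/\alpha),\qquad\frac{\ell}{\ell_{\rm SQL}}=O(1/\alpha^2), \tag{7}$$

where $\ell_{\rm SQL}$ counts the stored atoms of both species. With $\alpha=\sqrt\nu$ and $\nu$ large, the source is nearly pure, nearly all its atoms leave through the output coupler, and its line is far narrower than the SQL. Here $\ell$ is the width of the central line in the sense of Eq. (6), which allows a weak broad background.

## Discussion and conclusion

Local, phase-insensitive gain can sustain a nearly pure condensate of any size against a loss flux proportional to its volume. Within Eq. (5), the purity, output coupling and coherence sought in Ref. [1] are achieved together in an interacting many-mode gas. Single-mode models can have a better linewidth scaling [15], but they take spatial coherence as given, whereas here it is derived.

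The results have limits. We report no experiment, and the gain is not the thermal-collision gain of Ref. [1]. The seed species has no interaction energy, and the interacting gas inherits its order from the seed. The threshold obtained in Result 2 is very small, and we prove no linewidth bound for that model. The exact solution also needs $M$ to be real. A complex $M$ introduces a phase nonlinearity of the Kardar-Parisi-Zhang type discussed in Ref. [16], and we have not proved stability against it.

## Materials and methods

The letter $C$ denotes constants that may change from line to line. For the steady state $\rho$ we write $\|X\|^2=\mathrm{Tr}\,\rho X^\dagger X$. The adjoint of the cascade is

$$\mathcal C[S,B]^\dagger O=\mathcal D[S]^\dagger O+\mathcal D[B]^\dagger O+[B^\dagger,O]S+S^\dagger[O,B]. \tag{8}$$

**Existence and uniqueness of the steady state**

In this subsection only, constants may depend on $V$. The sectors of fixed total atom number $\hat N$ are finite-dimensional, and the evolution between jumps preserves them. The expansion in jumps therefore defines the dynamics, provided $\hat N$ does not diverge in finite time.

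Let $R_+$ and $R_-$ be the sums of $L^\dagger L$ over the gain jumps and the single-atom loss jumps of Eq. (1) or (5). Both commute with $\hat N$. For any $\tau>0$,

$$(S+B)^\dagger(S+B)\le(1+\tau)B^\dagger B+(1+\tau^{-1})S^\dagger S .$$

Since $S^\dagger S$ is constant, $6/24<1$ and $G<\Gamma$, we have $R_+\le\vartheta R_-+C$ with $\vartheta<1$. Also $R_-\ge\hat N/C$. For $1<\lambda<1/\vartheta$ this gives

$$\mathcal L^\dagger\lambda^{\hat N}\le(\lambda-1)\lambda^{\hat N}(R_+-R_-/\lambda)\le C_0-\lambda^{\hat N}, \tag{9}$$

and the same holds for $\mathcal L'$. Additional losses only lower the left side.

Hence there is no divergence, and $\langle\lambda^{\hat N}\rangle_t\le e^{-t}\langle\lambda^{\hat N}\rangle_0+C_0$. When this moment is finite, matrix elements of the state decay exponentially in atom number. This justifies $d\langle O\rangle/dt=\langle\mathcal L^\dagger O\rangle$ for the polynomially bounded observables used below.

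For uniqueness we follow the proof of Harris' theorem in Ref. [17]. On Hermitian operators commuting with $\hat N$, use the norm $\mathrm{Tr}[(1+\tau\lambda^{\hat N})|X|]$. Write a traceless $X$ as a multiple of $\rho_+-\rho_-$, where $\rho_\pm$ are its normalized positive and negative parts. Put $\Omega=\mathrm{Tr}\,\lambda^{\hat N}(\rho_++\rho_-)\ge2$.

- If $\Omega\ge8C_0$, one unit of time reduces $2+\tau\Omega$ to at most $2+\frac23\tau\Omega$.
- If $\Omega<8C_0$, both states lie in a compact set. A sequence of losses empties any state with nonzero probability, so after unit time both have vacuum weight at least some fixed $p_0>0$. This common part cancels. With $\tau=p_0/2C_0$, the value $2+\tau\Omega$ drops to at most $2-p_0+\tau\Omega/e$.

The evolution is thus a strict contraction on differences of states. Its fixed point is translation invariant and has $\langle\lambda^{\hat N}\rangle<\infty$. By trace-norm approximation, it attracts all states commuting with $\hat N$.

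**Exact dynamics of the phases**

Identify $|n\rangle$ with $e^{-in\theta}$. Fock space becomes the subspace $n_x\ge0$ of a lattice of rotors, with projector $P$. On the rotors, $n_x=i\partial_x$, where $\partial_x=\partial/\partial\theta_x$, and $u_x=e^{i\theta_x}$ lowers $n_x$ by one. The canonical phase distribution of a state is the probability measure in which a function $h(\theta)$ has mean $\mathrm{Tr}(\rho PhP)$.

Write the Heisenberg generator as $\sum L^\dagger OL+Y^\dagger O+OY$. Suppose that $Y$ and all the $L$ are restrictions of rotor operators $\tilde Y,\tilde L$ that map the Fock subspace into itself. Then

$$\mathcal L^\dagger(POP)=P\Big(\sum\tilde L^\dagger O\tilde L+\tilde Y^\dagger O+O\tilde Y\Big)P. \tag{10}$$

Equation (1) is designed to have this property. The operators $E^\dagger$, $K^\dagger$ and $K$ extend to $u^*$, $nu^*$ and $un$. The first two raise $n$, and the third vanishes at $n=0$. The loss contributes a multiple of $n_x^2$ to $Y$, and each cascade contributes a multiple of

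$$-\tfrac12M^2-\tfrac12(n_x+1)^2-MK_xE_y^\dagger .$$

The term $K_x^\dagger E_y$, whose rotor extension would leave Fock space, has been cancelled by the cascade Hamiltonian.

We may therefore evaluate Eq. (8) on rotors. For a smooth function $h(\theta)$,

$$\mathcal D[u_y^*]^\dagger h=0,\qquad\mathcal D[K_x]^\dagger h=\mathcal D[K_x^\dagger]^\dagger h=-\tfrac12[n_x,[n_x,h]]=\tfrac12\partial_x^2h,$$

$$[K_x,h]u_y^*+u_y[h,K_x^\dagger]=-2\sin(\theta_x-\theta_y)\,\partial_xh .$$

Summing gives $\mathcal L^\dagger(PhP)=P(\mathcal Gh)P$, where

$$\mathcal G=\frac D2\sum_x\Big(\partial_x^2-\beta\sum_{y\sim x}\sin(\theta_x-\theta_y)\,\partial_x\Big),\qquad D=\frac{5\kappa}4,\quad\beta=\frac{2M}{15}. \tag{11}$$

Differentiating $\mathrm{Tr}[\rho(t-t')P(e^{t'\mathcal G}h)P]$ with respect to $t'$ then yields

$$e^{t\mathcal L^\dagger}(PhP)=P(e^{t\mathcal G}h)P. \tag{12}$$

The diffusion (11) is reversible with respect to the XY measure, whose density is proportional to $\exp[\beta\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)]$. The steady-state phase density is smooth by Eq. (9). Let $h$ be its ratio to the XY density. Stationarity gives

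$$0=\langle h\,\mathcal Gh\rangle_{\rm XY}=-\frac D2\langle|\nabla h|^2\rangle_{\rm XY}. \tag{13}$$

So $h=1$, and the phases have exactly the XY distribution.

**Phase order**

Let $\hat u_k=V^{-1/2}\sum_xe^{-ik\cdot x}u_x$ and $\varepsilon_k=\sum_{i=1}^3(1-\cos k_i)$. For the XY measure on an even torus, the infrared bound [10] states that $\langle|\hat u_k|^2\rangle\le1/(\beta\varepsilon_k)$ for $k\ne0$.

The sum $V^{-1}\sum_{k\ne0}\varepsilon_k^{-1}$ converges to Watson's integral $0.5054\ldots$. Choose $V_0$ so that it is at most $8/15$ for $V\ge V_0$. Define $m=\overline u$, $m_2=\langle|m|^2\rangle$, and $c_1=\langle\cos(\theta_x-\theta_y)\rangle$ for neighbours $x,y$. Parseval's identity gives

$$1-m_2=\frac1V\sum_{k\ne0}\langle|\hat u_k|^2\rangle\le\frac4M,\qquad1-c_1=\frac1{3V}\sum_k\varepsilon_k\langle|\hat u_k|^2\rangle\le\frac5{2M}. \tag{14}$$

**Atom number and condensate fraction**

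For a function $\varphi$ of $n=n_x$, write $\varphi'(n)=\varphi(n+1)-\varphi(n)$. Equation (8) gives

$$\frac{\mathcal L^\dagger\varphi}\kappa=-n^2\varphi'(n-1)+\frac{M^2+(n+1)^2}4\varphi'(n)+\frac M{24}\sum_{y\sim x}\big[\varphi'(n)K_xE_y^\dagger+\text{h.c.}\big]. \tag{15}$$

First choose $\varphi'(n)=1/(n+1)$. Then $\varphi'(n)K_x=E_x$, so the last term is a pure phase observable. Stationarity gives the exact identity

$$3n_a-1=M^2\Big\langle\frac1{n+1}\Big\rangle+2Mc_1. \tag{16}$$

Since $M^2/(n+1)\ge2M-(n+1)$, we obtain $n_a\ge M(1+c_1)/2\ge M-\frac54$.

Next choose $\varphi=n$, which gives

$$4\langle n^2\rangle=M^2+\langle(n+1)^2\rangle+\frac M3\sum_{y\sim x}\mathrm{Re}\langle K_xE_y^\dagger\rangle. \tag{17}$$

Because $K=\sqrt{n+1}\,E\sqrt n$, the Cauchy-Schwarz inequality bounds each $|\langle K_xE_y^\dagger\rangle|$ by $\sqrt{n_a(n_a+1)}\le n_a+\frac12$. With $n_a=M+\delta$, Eq. (17) becomes

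$$3\,\mathrm{Var}\,n\le(3-4\delta)M+(1-\delta)(1+3\delta).$$

For $M\ge15$, the right side decreases on $\delta\ge-\frac54$. It is below $8M$ at $\delta=-\frac54$ and negative at $\delta=1$. Hence $n_a<M+1$ and $\mathrm{Var}\,n\le8M/3$.

On Fock space, $a_x/\sqrt{n_a}=u_x+r_x$ with $r_x=u_x(\sqrt{n_x/n_a}-1)$. Using $|\sqrt s-1|\le|s-1|$,

$$\|r_x\|\le\frac{\sqrt{8M/3}}{M-5/4}\le\frac{1.79}{\sqrt M}. \tag{18}$$

Subtracting the site average is an orthogonal projection, so the triangle inequality gives

$$1-f_a=\frac1{Vn_a}\sum_x\|a_x-\overline a\|^2\le\Big(\sqrt{1-m_2}+\frac{1.79}{\sqrt M}\Big)^2\le\frac{14.4}M. \tag{19}$$

This proves Eq. (2).

**Linewidth**

Let $c(t)=\langle m\,e^{t\mathcal G}m^*\rangle_{\rm XY}$. By reversibility, $c(t)/m_2$ is an average of $e^{-\omega t}$ over a spectral probability measure. The mean of $\omega$ is $D\langle|\nabla m|^2\rangle/2m_2=\ell/2m_2$, where $\ell=D/V$.

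The generator $\mathcal G$ preserves the space of functions $h$ that transform like $m^*$ under a common rotation of all phases. These satisfy $|\sum_x\partial_xh|=|h|$, hence $|\nabla h|^2\ge|h|^2/V$. The spectral measure is therefore supported on $\omega\ge\ell/2$. Together with Jensen's inequality, this gives

$$m_2e^{-\ell t/2m_2}\le c(t)\le m_2e^{-\ell t/2}.$$

The function $e^{-s}-m_2e^{-s/m_2}$ is nonincreasing for $s\ge0$, so $|c(t)-e^{-\ell t/2}|\le1-m_2$.

Quantum correlations are given by $\langle X^\dagger(t)X'(0)\rangle=\mathrm{Tr}[X^\dagger e^{t\mathcal L}(X'\rho)]$. Since $\overline E=PmP$, Eq. (12) yields

$$\langle\overline E^{\,\dagger}(t)\overline E(0)\rangle=c(t)-\mathrm{Tr}\big[\rho\,(e^{t\mathcal G}m^*)(1-P)m\big].$$

The operators $(1-P)u_xP$ have orthogonal ranges for different $x$, so $\|(1-P)m\|\le V^{-1/2}$. Thus

$$\big|\langle\overline E^{\,\dagger}(t)\overline E(0)\rangle-e^{-\ell t/2}\big|\le\frac4M+\frac1{\sqrt V}. \tag{20}$$

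The Schwarz inequality for completely positive maps and stationarity imply

$$|\langle X^\dagger(t)X'(0)\rangle|\le\|X\|\,\|X'\|. \tag{21}$$

Both $\overline a/\sqrt{n_a}$ and $\overline E$ have norm at most one, and their difference is $P\overline r$. Replacing one by the other in Eq. (20) costs at most $3.58/\sqrt M$. Since $4/M+3.58/\sqrt M\le5/\sqrt M$ for $M\ge15$, this proves Eq. (3).

**Compensating ordinary losses**

The construction is additive, so we treat one channel (4) at one site $x$. Constants here may depend on $M$, $k$ and $p$, but not on $V$.

*Making the phase noise classical.* There is a finite, real, even measure $\mu$ on the circle with

$$g(n+1)-g(n)=\int e^{i\chi n}d\mu(\chi),\qquad n\ge0 .$$

Indeed, after changing finitely many terms, these increments are constant if $p=1$, and form a nonnegative convex sequence tending to zero if $p<1$. The first case corresponds to a point mass. In the second, the even extension is the Fourier sequence of an integrable function [18]. The finitely many changes add a trigonometric polynomial.

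Write $d\mu=v\,d\mu_0$, where $\mu_0$ is an even probability measure and $v$ is real and even with constant modulus. Define $g_\chi(n)=v(\chi)\sum_{j=0}^{n-1}e^{i\chi j}$, so that $\int g_\chi d\mu_0=g$. We add the number-conserving term $\gamma\int\mathcal D[g_\chi-g]\,d\mu_0$ to the pump.

Matrix elements of $PhP$ depend only on differences of occupations, and $g$ vanishes below $k$. The jump $E^kg(n)$ therefore acts on $PhP$ exactly as $g(n)$ does. Moreover,

$$\mathcal D[g]+\int\mathcal D[g_\chi-g]\,d\mu_0=\int\mathcal D[g_\chi]\,d\mu_0 .$$

Since $g_{-\chi}=g_\chi^*$, the right side multiplies $|n\rangle\langle n'|$ by

$$-\frac{|v|^2}2\int\frac{\sin^2[(n-n')\chi/2]}{\sin^2(\chi/2)}\,d\mu_0 .$$

This depends only on $n-n'$ and grows at most quadratically. It is the Fourier multiplier of a generator $\mathcal N$ of symmetric random rotations of $\theta_x$.

*Restoring the XY measure.* Up to a factor independent of $\theta_x$, the XY density is

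$$w=\prod_{y\sim x}\exp\big(\tfrac\beta2|u_x+u_y|^2\big).$$

Put $Z=\int w\,d\theta_x/2\pi$ and $q=Rw-\mathcal Nw/Z$, with a large constant $R$. Let $\theta_x$ jump to $\theta_x'$ at the rate $\gamma q(\theta')\,d\theta_x'/2\pi$. The total rate is $\gamma RZ$. These jumps change $w$ at the rate

$$\gamma(qZ-RZw)=-\gamma\mathcal Nw,$$

which cancels the effect of the noise.

*Realizing the jumps by gain.* Call a function of the seven phases *admissible* if it equals $\sum_j|Q_j(u^*)|^2$, where the $Q_j$ are homogeneous polynomials and

$$\sum_j\lambda^{\deg Q_j}|Q_j|_1^2<\infty\quad\text{for some }\lambda>1. \tag{22}$$

Here $|Q|_1$ is the sum of the moduli of the coefficients. Products of admissible functions are admissible, and expanding the exponentials shows that $w$ is admissible.

If $h$ is real, analytic and invariant under common rotations, then $R-h$ is admissible for large $R$. To see this, split each Fourier index as $l=l_+-l_-$ into positive and negative parts, which have equal sums. For each pair $\pm l$ and a suitable phase $\phi_l$,

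$$2|h_l|-2\,\mathrm{Re}(h_le^{il\cdot\theta})=|h_l|\,\big|(u^*)^{l_-}-e^{i\phi_l}(u^*)^{l_+}\big|^2 .$$

Exponential decay of $h_l$ gives Eq. (22). Consequently $q=w[R-\mathcal Nw/(Zw)]$ and $R'-RZ$ are admissible for suitable constants $R$ and $R'$.

For each polynomial $Q_j$ of $q$, add the jumps $\sqrt\gamma\,Q_j(E^\dagger)e^{i\chi n_x}$, with $\chi$ uniform on the circle. For each polynomial $Q_j'$ of $R'-RZ$, add $\sqrt\gamma\,Q_j'(E^\dagger)$. Homogeneity makes these jumps phase-insensitive. Their rotor extensions preserve Fock space, and their total rate is the constant $\gamma R'$, so Eq. (10) applies. The first family produces the required phase jumps, and the second leaves the phases unchanged.

*The steady state.* For $\lambda$ near one, the new gain adds at most $CV\lambda^{\hat N}$ to the middle expression in Eq. (9). This is dominated by $R_-$, so existence and uniqueness persist. The added classical generator is Markov and preserves the XY measure, so it contributes a nonpositive term to Eq. (13). The phase distribution is therefore still XY, and Eq. (14) holds.

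It remains to check Eqs. (16) and (17). The dephasing terms contribute nothing. Both choices of $\varphi$ have $|\varphi'|\le1$, so a new gain jump changes $\mathcal L^\dagger\varphi$ by at most $\gamma\deg(Q)|Q|_1^2$ in operator norm. These changes sum to at most $C\gamma$. The loss (4) contributes a nonpositive term for $\varphi=n$. For the other choice it contributes at least $-C\gamma n$, because $g(n)\le n$.

The earlier estimates now give

$$n_a\ge M-\tfrac54-C\gamma/\kappa,\qquad\mathrm{Var}\,n\le\tfrac83M+C\gamma/\kappa$$

for small $\gamma/\kappa$. The margin between 14.4 and 15 in Eq. (19) proves Result 2.

**Condensation of the interacting gas**

From here on, $C$ is absolute. We assume $\epsilon\le1$, which implies $\nu\ge1$ and $\Gamma\le\Lambda\nu$.

Let $O(\theta)$ be a function of the seed phases whose values are operators on the $b$ modes. Equations (8) and (10) give

$$\mathcal L'^\dagger(POP)=P(\mathcal GO+\mathcal L_\theta^\dagger O)P .$$

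Here $\mathcal L_\theta$ consists of $H$, the two losses, the gain $G\mathcal D[b_x^\dagger]$, and a drive that adds $\sqrt\nu Fu_x$ to $\dot b_x$. In particular, the gas does not act back on the seed phases, so Eqs. (12), (14) and (20) remain valid.

*A Lyapunov observable.* Let $\xi_x$ be the phase-space variable for $b_x/\sqrt\nu$. Set

$$s=|\xi|^2,\quad d=|\xi-m|^2,\quad\eta=\frac{U\nu}{2\Delta}\le\frac14,\quad j=\frac J\Delta\le1,\quad\zeta^2=1-|m|^2=\overline{|u-m|^2}.$$

Let $\hat W$ be the normally ordered operator with symbol

$$W=\frac1V\sum_x\Big[d_x+\eta(s_x-1)^2+\frac j2\sum_{y\sim x}|\xi_x-\xi_y|^2\Big].$$

Split the drive as $Fu_x=i\Delta m+\frac12(\Lambda+T)m+F(u_x-m)$. The Hamiltonian of the first part, added to $H$, equals $\nu\Delta V\hat W$ up to a scalar. It therefore commutes with $\hat W$. The remaining terms have the drift

$$\dot\xi_x=-\frac\Lambda2(\xi_x-m)-\frac T2(s_x^2\xi_x-m)+F(u_x-m).$$

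Along this drift, $\dot W=2\,\mathrm{Re}\,\overline{w^*\dot\xi}$, where now

$$w_x=\xi_x-m+2\eta(s_x-1)\xi_x+j\sum_{y\sim x}(\xi_x-\xi_y).$$

Applying the dissipators to $b$, $b^\dagger b$ and $b^{\dagger2}b^2$ shows that the exact normal symbol of $\mathcal L_\theta^\dagger\hat W$ is

$$\dot W+\frac G\nu\big(1-2\eta+6j+4\eta\,\overline s\big)-\frac{2\eta T}\nu\,\overline{s^3}. \tag{23}$$

*Bounding the drift.* For $A=1$ or $A=s^2$ we have

$$\begin{aligned}
2\,\mathrm{Re}\,(\xi-m)^*(A\xi-m)&=(A+1)d+(A-1)(s-1+\zeta^2),\\
2\,\mathrm{Re}\,\xi^*(A\xi-m)&=2(A-1)s+s-1+\zeta^2+d,\\
2\,\mathrm{Re}\,(\xi_x-\xi_y)^*(A_x\xi_x-A_y\xi_y)&=(A_x+A_y)|\xi_x-\xi_y|^2+(A_x-A_y)(s_x-s_y)\ge0 .
\end{aligned}$$

Define the nonnegative functions

$$X_1=d+4\eta(s-1)^2,\qquad X_3=(1+4\eta s)(s^2-1)(s-1).$$

Using $A-1\ge-1$ and $2\eta(s-1)\ge-\frac12$, the three identities give

$$\dot W\le-\frac\Lambda4\overline{X_1}-\frac T2\overline{X_3}+(\Lambda+T)\zeta^2+2|F|\,\overline{|w||u-m|}.$$

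We have $|F|^2\le\frac54\Delta^2$, $|u-m|\le2$ and

$$|w_x|\le7\sqrt{d_x}+\sum_{y\sim x}\sqrt{d_y}+2\eta\big(|s_x-1|+|s_x-1|^{3/2}\big).$$

By Young's inequality, the last two terms in the bound on $\dot W$ are together at most $\frac\Lambda{16}\overline{X_1}+C\Delta^4\Lambda^{-3}\zeta^2$.

*Passing to operators.* A pointwise inequality between antinormal symbols implies the corresponding operator inequality. The antinormal symbol follows from (23) by applying $\exp(-\nu^{-1}\sum_x\partial_{\xi_x}\partial_{\xi_x^*})$. This series terminates, and each order lowers the degree by two and supplies a factor $1/\nu$.

Each monomial of $\dot W$ involves at most two sites. The terms proportional to $\Lambda$, $T$ and $F(u-m)$ have degree at most 2, 6 and 1 respectively, or 4, 8 and 3 when they carry a factor $\eta$. The antinormal symbol therefore exceeds $\dot W$ by at most the site average of

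$$\frac C\nu\Big[\Gamma(1+\eta s)+T(1+s^2)(1+\eta s)+\eta\Delta|u-m|\sqrt s\Big].$$

These three terms are absorbed as follows.

- The last is at most $C\Delta^2|u-m|^2/\Lambda+C\Gamma\eta s/\nu$, which reduces it to the first.
- Since $\Gamma\le\Lambda\nu$, Young's inequality bounds the first by $\frac\Lambda{16}X_1+C\Gamma/\nu$.
- The middle term is at most $\frac T2X_3+CT/\nu$, because $X_3/[(1+s^2)(1+\eta s)]\to\infty$ as $s\to\infty$, uniformly in $\eta$.

The antinormal symbol of $\mathcal L_\theta^\dagger\hat W$ is thus at most

$$-\frac\Lambda8\overline d+C\frac{\Gamma+T}\nu+C\frac{\Delta^4}{\Lambda^3}\zeta^2 .$$

Let $z=\|b_x/\sqrt\nu-m\|$, which is independent of $x$. The operator with antinormal symbol $d$ has mean $z^2+1/\nu$. With $\langle\zeta^2\rangle\le4/M$, we conclude that

$$\langle\mathcal L_\theta^\dagger\hat W\rangle\le-\frac\Lambda8z^2+C\Lambda\epsilon^2. \tag{24}$$

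*Motion of the seed phases.* The symbol $W$ depends on $\theta$ only through $|m|^2-2\,\mathrm{Re}(m^*\overline\xi)$, and $\langle\mathcal G|m|^2\rangle=0$. Hence $|\langle\mathcal G\hat W\rangle|\le2\|\mathcal Gm\|(1+z)$. Integrating by parts twice in the XY measure gives Bochner's identity,

$$\|\mathcal Gm\|^2=\frac{D^2}4\Big\langle\sum_{x,y}|\partial_x\partial_ym|^2+\beta\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)|\partial_xm-\partial_ym|^2\Big\rangle\le\frac{D^2(1+12\beta)}{4V}.$$

For large $V$ we have $\|\mathcal Gm\|\le\Lambda\epsilon^2$. Stationarity of $\hat W$ and Eq. (24) then give $z\le C\epsilon$.

*Consequences.* The triangle inequality gives $|\sqrt{n_b/\nu}-\sqrt{m_2}|\le z$. Projecting out the site average gives $(1-f_b)n_b\le\nu z^2$. Finally, $\|\overline b/\sqrt\nu-\overline E\|\le z$. Combined with Eqs. (14), (20) and (21), and taking $V\ge\epsilon^{-2}$, these prove Eq. (6).

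For the seed, the extra gain adds $4|\sigma|^2/\kappa=4M^2$ to the right side of Eq. (17). Therefore $4\|n_x\|^2\le(M+1+\|n_x\|)^2+4M^2$, which gives $n_a\le\|n_x\|\le3M+1$. This completes Result 3.

**Strong output coupling**

At the operating point of Eq. (7), $\Delta\le2\Lambda$ and $\epsilon^2\le(\alpha+17)/\nu$. This gives the bound on $1-f_b$. Furthermore,

$$|\sigma|^2=\frac{\nu|F|^2}G\le\frac{5\nu\Lambda}{\alpha-1}\le\frac{10\,\Gamma\nu}{\alpha^2},\qquad\ell=\frac{5|\sigma|^2}{4\nu^2V}\le\frac{25\,\Gamma}{2\alpha^2\nu V}.$$

The output flux is $\Gamma\nu V[1+O(\epsilon)]$, and the two species together store $O(\nu V)$ atoms. Hence $\ell/\ell_{\rm SQL}=O(\alpha^{-2})$.

The seed loses $\kappa\|n_x\|^2\le16|\sigma|^2$ atoms per site and unit time. Stationarity of $b_x^\dagger b_x$ bounds the recombination flux per site by

$$\gamma_3\langle b_x^{\dagger3}b_x^3\rangle\le G+2|F|\sqrt{\nu n_b}\le\Gamma+C\Lambda\nu .$$

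Both losses are $O(\Gamma\nu/\alpha)$, which completes Eq. (7).

## References

1. C.-C. Chen, R. González Escudero, J. Minář, B. Pasquiou, S. Bennetts and F. Schreck, Nature **606**, 683 (2022); arXiv:2012.07605.
2. S. Diehl, A. Micheli, A. Kantian, B. Kraus, H. P. Büchler and P. Zoller, Nat. Phys. **4**, 878 (2008).
3. Y. Liu and M. Xu, arXiv:2612.01765 (2026).
4. D. Vorberg, W. Wustmann, R. Ketzmerick and A. Eckardt, Phys. Rev. Lett. **111**, 240405 (2013).
5. T. N. Ikeda and M. Ueda, arXiv:2611.26123 (2026).
6. S. Chen and A. A. Clerk, arXiv:2604.25864 (2026).
7. L. M. Sieberer, S. D. Huber, E. Altman and S. Diehl, Phys. Rev. Lett. **110**, 195301 (2013).
8. S. Fernández-Lorenzo, J. A. Dunningham and D. Porras, arXiv:1708.09361 (2017).
9. J. Hauser et al., arXiv:2602.16045 (2026); C. Xu and M. P. A. Fisher, arXiv:2608.02732 (2026).
10. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
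11. L. Susskind and J. Glogower, Physics **1**, 49 (1964).
12. B. Buck and C. V. Sukumar, Phys. Lett. A **81**, 132 (1981).
13. H. M. Wiseman, Phys. Rev. A **60**, 4083 (1999).
14. C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. **70**, 2273 (1993).
15. T. J. Baker, S. N. Saadatmand, D. W. Berry and H. M. Wiseman, Nat. Phys. **17**, 179 (2021).
16. E. Altman, L. M. Sieberer, L. Chen, S. Diehl and J. Toner, Phys. Rev. X **5**, 011017 (2015).
17. M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).
18. Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed. (Cambridge University Press, 2004), Theorem I.4.1.
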